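# Uniform asymptotics of Green's functions in domains with a small hole via harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform asymptotic formulae of Maz'ya and Movchan for Green's function of the Dirichlet Laplacian in a domain with a small hole. The multi-dimensional and planar formulae both follow from the same three exact identities.

## 1. Introduction

The dependence of Green's function on the domain has been studied since Hadamard's memoir [1], which treats small smooth displacements of the boundary. For a domain with a small compact set removed, Maz'ya and Movchan found approximations that hold uniformly in both arguments. These were announced in [2] and proved in [3, Theorems 1 and 2]; see also [4, Chapter 1].

Their proofs, the only ones we know, rest on compound asymptotic expansions. An approximation is assembled by correcting its errors on the two parts of the boundary in turn, and the remainder is bounded by the maximum principle. This requires far-field expansions of exterior solutions, obtained from spherical harmonics, Green's formula and inversion. The cases $n>2$ and $n=2$ need separate constructions and separate lemmas.

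Here both theorems come from one computation, with no trial approximation and no far-field expansion. In Section 2 we integrate three harmonic functions against the harmonic measure of the perforated domain. This expresses Green's function, up to a small error, through a single unknown number, the harmonic measure of the hole. It also gives a linear equation for that number. We solve the equation for $n>2$ in Section 3 and for $n=2$ in Section 4. Section 5 records two refinements of the remainder estimates.

The tools are classical. In particular, averaging a potential over the exit distribution is a standard way to compute hitting probabilities (see [6]). As in [3], we use the fact that the regular part of Green's function is almost constant on the hole.

We keep the setting of [3]. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain containing the origin, with $\operatorname{dist}(0,\partial\Omega)=1$. Let $F$ be a compact subset of the closed unit ball with positive capacity. Neither boundary is assumed regular. For $0<\varepsilon\le1/2$ put
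$$F_\varepsilon=\varepsilon F,\qquad \Omega_\varepsilon=\Omega\setminus F_\varepsilon,\qquad \xi=x/\varepsilon,\qquad \eta=y/\varepsilon .$$
The fundamental solution of $-\Delta$ is
$$\Phi(x)=\frac{|x|^{2-n}}{(n-2)|S^{n-1}|}\quad(n>2),\qquad \Phi(x)=-\frac1{2\pi}\log|x|\quad(n=2).$$
The Dirichlet Green's functions of $\Omega$, $\Omega_\varepsilon$ and $\mathbb R^n\setminus F$ are $G$, $G_\varepsilon$ and $g$. We set
$$H(x,y)=\Phi(x-y)-G(x,y),\qquad g_\varepsilon(x,y)=\varepsilon^{2-n}g(\xi,\eta),$$
so that $g_\varepsilon$ is Green's function of $\mathbb R^n\setminus F_\varepsilon$.

For $n>2$, $P$ is the capacitary potential of $F$. It is harmonic outside $F$, has boundary value $1$, and satisfies $P(\xi)\sim\operatorname{cap}(F)\Phi(\xi)$ at infinity. For $n=2$, $\zeta$ is Green's function with pole at infinity:
$$\zeta(\eta)=\lim_{|\xi|\to\infty}g(\xi,\eta),\qquad \zeta_\infty=\lim_{|\eta|\to\infty}\Big(\zeta(\eta)-\frac1{2\pi}\log|\eta|\Big).$$
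To treat all dimensions together, we agree that
$$P\equiv1\ \text{ if } n=2,\qquad \zeta\equiv0\ \text{ if } n>2.$$
All constants implied by $O(\cdot)$ depend only on $n$.

## 2. Exact identities for Green's function in a domain with a small hole

We use two textbook facts; see [5, Chapters II and IV], [6] and, for the plane, [7, Chapters 3 and 4]. "Quasi-everywhere" (q.e.) means outside a set of zero capacity. For the Dirichlet problems considered here, the potential-theoretic solutions agree with the variational ones used in [3] (see [8, Chapter 9]).

**(A) Harmonic measure.** Let $D$ be a bounded open set or the complement of a compact set of positive capacity. Green's function of $D$ is symmetric, is bounded away from its pole, and tends to zero q.e. on $\partial D$. For each $y\in D$ there is a positive measure $\omega^D_y$ on $\partial D$ such that
$$v(y)=\int f\,d\omega_y^D \tag{1}$$
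whenever $v$ is bounded and harmonic in $D$ and tends q.e. on $\partial D$ to a continuous function $f$. If $D$ is unbounded and $n>2$, one also requires $v$ to vanish at infinity, as Green's function does. In all other cases $\omega_y^D$ has mass $1$.

**(B) Equilibrium measure.** There are a probability measure $\nu$ on $F_\varepsilon$ and a number $\gamma$, the Robin constant, such that
$$U(y)=\int\Phi(y-z)\,d\nu(z)$$
nowhere exceeds $\gamma$ and tends to $\gamma$ q.e. on $\partial F_\varepsilon$. Outside $F_\varepsilon$,
$$
\begin{aligned}
U(y)&=\gamma P(\eta), &\quad \gamma^{-1}&=\varepsilon^{n-2}\operatorname{cap}(F) &\quad&(n>2),\\
U(y)&=\gamma-\zeta(\eta), & \gamma&=\zeta_\infty-(2\pi)^{-1}\log\varepsilon &&(n=2).
\end{aligned}\tag{2}
$$
Since $F$ lies in the closed unit ball, monotonicity of capacity gives $\operatorname{cap}(F)=O(1)$ for $n>2$ and $\zeta_\infty\ge0$ for $n=2$.

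Write $\omega_x$ for the harmonic measure of $\mathbb R^n\setminus F_\varepsilon$ at $x$. By (1), its mass is $P(\xi)$. Formula (1) also gives the familiar representations
$$H(x,z)=\int\Phi(s-z)\,d\omega_x^\Omega(s),\qquad x,z\in\Omega, \tag{3}$$
$$\Phi(x-s)-g_\varepsilon(x,s)+\zeta(\xi)=\int\Phi(z-s)\,d\omega_x(z),\qquad x,s\notin F_\varepsilon. \tag{4}$$
Indeed, each left-hand side is bounded and harmonic in $x$, with the integrand as its boundary value. In (4), as $|x|\to\infty$, the two logarithms cancel if $n=2$, and the left-hand side tends to zero if $n>2$.

Now fix $y\in\Omega_\varepsilon$. Split the harmonic measure of $\Omega_\varepsilon$ at $y$ into its part $\mu$ on $\partial F_\varepsilon$ and its part $\lambda$ on $\partial\Omega$. Let $m\in[0,1]$ be the mass of $\mu$, so that $\lambda$ has mass $1-m$. Put
$$w(x)=\int\Phi(x-s)\,d\lambda(s),\qquad x\in\Omega.$$

**Lemma 1.** *The following identities hold:*
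$$H(x,y)=\int H(x,z)\,d\mu(z)+w(x),\qquad x\in\Omega, \tag{5}$$
$$U(y)=\gamma m+\int w\,d\nu, \tag{6}$$
$$g_\varepsilon(x,y)-G_\varepsilon(x,y)=w(x)-\int w\,d\omega_x+(1-m)\zeta(\xi),\qquad x\in\Omega_\varepsilon. \tag{7}$$

**Proof.** The three functions below are bounded and harmonic in $\Omega_\varepsilon$ (in the third, the poles cancel). They have the stated boundary values q.e.

| Function | At $z\in\partial F_\varepsilon$ | At $s\in\partial\Omega$ |
|---|---|---|
| $H(x,\cdot)$ | $H(x,z)$ | $\Phi(x-s)$ |
| $U$ | $\gamma$ | $\int\Phi(z-s)\,d\nu(z)$ |
| $g_\varepsilon(x,\cdot)-G_\varepsilon(x,\cdot)$ | $0$ | $\Phi(x-s)-\int\Phi(z-s)\,d\omega_x(z)+\zeta(\xi)$ |

The last entry is $g_\varepsilon(x,s)$, written by means of (4). Apply (1) to each row, integrating the second column against $\mu$ and the third against $\lambda$. The order of integration can be changed because $\Phi(z-s)$ is continuous on $F_\varepsilon\times\partial\Omega$. $\Box$

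It remains to replace points of the hole by the origin. The cost is measured by
$$\delta=\sup\{|\Phi(s-z)-\Phi(s)|:\ |s|\ge1,\ |z|\le\varepsilon\}.$$
Since $\nabla\Phi$ is bounded outside the ball of radius $1/2$, we have $\delta=O(\varepsilon)$.

**Lemma 2.** *For $x\in\Omega$ and $z\in F_\varepsilon$,*
$$|w(x)-H(x,y)+mH(x,0)|\le m\delta, \tag{8}$$
$$|w(z)-H(0,y)+mH(0,0)|\le\delta. \tag{9}$$
*Consequently, for $x\in\Omega_\varepsilon$,*
$$
\begin{aligned}
G_\varepsilon(x,y)={}&g_\varepsilon(x,y)-H(x,y)+P(\xi)H(0,y)-\zeta(\xi)\\
&+m\,\big[H(x,0)-P(\xi)H(0,0)+\zeta(\xi)\big]+r,
\end{aligned}\tag{10}
$$
*where $|r|\le(m+P(\xi))\,\delta$.*

**Proof.** By (3), $|H(x,z)-H(x,0)|\le\delta$, so (5) gives (8). By the definition of $w$, $|w(z)-w(0)|\le(1-m)\delta$. Together with (8) at $x=0$, this gives (9). To obtain (10), insert (8) and (9) into (7) and recall that $\omega_x$ has mass $P(\xi)$. $\Box$

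Apart from the remainder, the only unknown on the right of (10) is $m$. We find it from (6).

## 3. The uniform formula in a multi-dimensional domain

**Theorem 1** (Maz'ya and Movchan [3, Theorem 1]). *Let $n>2$. Uniformly in $x,y\in\Omega_\varepsilon$,*
$$
\begin{aligned}
G_\varepsilon(x,y)={}&G(x,y)+\varepsilon^{2-n}g(\xi,\eta)-\Phi(x-y)\\
&+H(0,y)P(\xi)+H(x,0)P(\eta)-H(0,0)P(\xi)P(\eta)\\
&-\varepsilon^{n-2}\operatorname{cap}(F)\,H(x,0)H(0,y)
+O\Big(\frac{\varepsilon^{n-1}}{(\min\{|x|,|y|\}+\varepsilon)^{n-2}}\Big).
\end{aligned}\tag{11}
$$

**Proof.** Note that $H(x,0)=O(1)$ throughout $\Omega$ by (3), and $\gamma^{-1}=O(\varepsilon)$ by (2). Identity (6) reads
$$P(\eta)-m=\gamma^{-1}\int w\,d\nu .$$
Since $w\ge0$, it follows that $0\le m\le P(\eta)$.

For $s\in\partial\Omega$ and $z\in F_\varepsilon$, the ratio $|s-z|/|s|$ lies between $1-\varepsilon$ and $1+\varepsilon$. Hence $w(0)=(1+O(\varepsilon))\,w(z)$, and integration against $\nu$ gives
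$$\gamma^{-1}w(0)=P(\eta)-m+O(\varepsilon P(\eta)).$$
By (8), $w(0)=H(0,y)+O(m)$. Therefore
$$m=P(\eta)-\gamma^{-1}H(0,y)+O(\varepsilon P(\eta)).$$

Substitute this into (10), where $\zeta\equiv0$ and the square bracket is $O(1)$:
$$
\begin{aligned}
G_\varepsilon(x,y)={}&g_\varepsilon(x,y)-H(x,y)+P(\xi)H(0,y)\\
&+\big[P(\eta)-\gamma^{-1}H(0,y)\big]\big[H(x,0)-P(\xi)H(0,0)\big]
+O\big(\varepsilon P(\xi)+\varepsilon P(\eta)\big).
\end{aligned}
$$
In the product, the term $\gamma^{-1}H(0,y)P(\xi)H(0,0)$ is $O(\varepsilon P(\xi))$. The remaining terms are exactly those of (11), so the remainder there is
$$O\big(\varepsilon P(\xi)+\varepsilon P(\eta)\big). \tag{12}$$
Finally, $P\le1$ by (B), and so $P(\xi)\le|\xi|^{2-n}$ for $|\xi|>1$ by the maximum principle. Thus $P(\xi)\le\big(2\varepsilon/(|x|+\varepsilon)\big)^{n-2}$ everywhere in $\Omega_\varepsilon$, and (11) follows. $\Box$

## 4. The uniform formula in a planar domain

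**Theorem 2** (Maz'ya and Movchan [3, Theorem 2]). *Let $n=2$. Uniformly in $x,y\in\Omega_\varepsilon$,*
$$
\begin{aligned}
G_\varepsilon(x,y)={}&G(x,y)+g(\xi,\eta)+\frac1{2\pi}\log\frac{|x-y|}{\varepsilon}-\zeta(\xi)-\zeta(\eta)+\zeta_\infty\\
&+\frac{\big(\frac{\log\varepsilon}{2\pi}+\zeta(\xi)-\zeta_\infty+H(x,0)\big)\big(\frac{\log\varepsilon}{2\pi}+\zeta(\eta)-\zeta_\infty+H(0,y)\big)}{\frac{\log\varepsilon}{2\pi}+H(0,0)-\zeta_\infty}+O(\varepsilon).
\end{aligned}\tag{13}
$$

**Proof.** Put
$$V(x)=\gamma-\zeta(\xi)-H(x,0),\qquad \Lambda=\gamma-H(0,0).$$
By (3), $H(0,0)\le0$. Since $\zeta_\infty\ge0$ and $\varepsilon\le1/2$,
$$\Lambda\ge-\frac{1}{2\pi}\log\varepsilon\ge-\frac1{2\pi}\log(1-\varepsilon)=\delta>0.$$
Identity (6), combined with (2) and (9), says that
$$|V(y)-\Lambda m|\le\delta. \tag{14}$$
(This recovers Lemma 4 of [3].) As $0\le m\le1$, we get $|\Lambda-V(y)|\le2\Lambda$. The point $y\in\Omega_\varepsilon$ was arbitrary, so the same bound holds at $x$.

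Since $P\equiv1$, the square bracket in (10) equals $\Lambda-V(x)$. By (14), replacing $m$ with $V(y)/\Lambda$ in (10) causes an error of at most $2\delta$. Also $|r|\le2\delta$. Using $H(0,y)+V(y)=\gamma-\zeta(\eta)$, we obtain
$$G_\varepsilon(x,y)=g(\xi,\eta)-H(x,y)+\gamma-\zeta(\xi)-\zeta(\eta)-\frac{V(x)V(y)}{\Lambda}+R,\qquad |R|\le4\delta. \tag{15}$$
This is (13), because $-H(x,y)=G(x,y)+(2\pi)^{-1}\log|x-y|$ and $\gamma=\zeta_\infty-(2\pi)^{-1}\log\varepsilon$. $\Box$

## 5. Corollaries

The bounds (12) and (15) are slightly more precise than the theorems require.

**Corollary 1.** *Let $n>2$ and $\min\{|x|,|y|\}\ge2\varepsilon$. Then the remainder in (11) is*
$$O\big(\varepsilon^{n-1}\operatorname{cap}(F)\,(\min\{|x|,|y|\})^{2-n}\big).$$

**Proof.** For $z\in F_\varepsilon$ we have $|x-z|\ge|x|/2$. Hence $P(\xi)=\gamma^{-1}U(x)=O(\varepsilon^{n-2}\operatorname{cap}(F)|x|^{2-n})$, and likewise for $y$. Apply (12). $\Box$

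**Corollary 2.** *Let $n=2$. The remainder in (13) is at most $\varepsilon$ in absolute value, and its order cannot be improved.*

**Proof.** By convexity, $-\log(1-\varepsilon)\le2\varepsilon\log2$ for $\varepsilon\le1/2$. Hence $4\delta\le4\pi^{-1}\varepsilon\log2<\varepsilon$.

Now let $\Omega$ and $F$ be the open and closed unit discs. In complex notation, $H(x,y)=-(2\pi)^{-1}\log|1-x\bar y|$, so $H(x,0)=0$ and $\Lambda=\gamma$. On the circle $|x|=\varepsilon$, formula (15) reduces to $R=H(x,y)$. The supremum of this over $y\in\Omega_\varepsilon$ is $\delta\ge\varepsilon/(2\pi)$. $\Box$

## References

[1] J. Hadamard, *Mémoire sur le problème d'analyse relatif à l'équilibre des plaques élastiques encastrées*, Mémoires présentés par divers savants à l'Académie des Sciences **33** (1908), no. 4.

[2] V. Maz'ya, A. Movchan, Uniform asymptotic formulae for Green's kernels in regularly and singularly perturbed domains, *C. R. Math. Acad. Sci. Paris* **343** (2006), 185–190; arXiv:math/0601753.

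[3] V. Maz'ya, A. Movchan, Uniform asymptotic formulae for Green's functions in singularly perturbed domains, *J. Comput. Appl. Math.* **208** (2007), 194–206; arXiv:math/0601707.

[4] V. Maz'ya, A. Movchan, M. Nieves, *Green's Kernels and Meso-Scale Approximations in Perforated Domains*, Lecture Notes in Mathematics 2077, Springer, 2013.

[5] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[6] S. C. Port, C. J. Stone, *Brownian Motion and Classical Potential Theory*, Academic Press, 1978.

[7] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[8] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.
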